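\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Rigidity of quantum Coulomb matter]{The rigidity dichotomy for quantum Coulomb matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B10, 60G55, 82B21}

\begin{abstract}
We determine which local changes are allowed in an infinite system of quantum electrons and nuclei, at every positive temperature and all chemical potentials. In three dimensions nothing is rigid: given all particles outside a ball, the law of those inside is equivalent to a Poisson process. In one and two dimensions the total charge is rigid and nothing else is. Both statements follow from a criterion for a general class of long-range many-species systems: charge is rigid if and only if separating two opposite charges costs unbounded energy. No screening or decay of correlations is assumed.
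\end{abstract}

\maketitle

\section{Introduction}
By \emph{Coulomb matter} in dimension $d\in\{1,2,3\}$ we mean a system of quantum point particles of species $a=1,\dots,\kappa$, with masses $M_a>0$ and nonzero integer charges $e_a$ of both signs. The negative species are fermions, and each positive species may be bosonic or fermionic. Spin states count as separate species. In a cube $\Omega_L$ of side $L$ with Dirichlet boundary conditions, the Hamiltonian is
\begin{equation}\label{e.matter}
H=\sum_i\Big(-\frac{\Delta_i}{2M_{a_i}}-\mu_{a_i}\Big)+\sum_{i<j}e_{a_i}e_{a_j}\,\g(x_i-x_j),
\end{equation}
where $\g(x)$ is $-|x|$, $-\log|x|$ or $|x|^{-1}$ for $d=1,2,3$, and the $\mu_a$ are arbitrary real numbers. Let $\Gamma_L\propto e^{-\beta H}$ be the Gibbs state on the neutral part of Fock space; for $\beta=\infty$ it is the normalized projection onto the ground states. In $d=3$ this is the model of ordinary matter of Lieb and Lebowitz \cite{LL72}.

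We view $\Gamma_L$ from a uniformly random origin in $\Omega_L$ and call any local limit $\omega$, along a sequence $L\to\infty$, an \emph{infinite volume state}. Such limits exist and are translation invariant. The particle positions in $\omega$, marked by species, form a stationary point process $X$ with law $\P$. For $K\subset\R^d$, write $n(K)\in\Z_+^\kappa$ for the vector of particle numbers in $K$, $N(K)$ for their sum, and $Q(K)=e\cdot n(K)$ for the charge. We call $\P$ \emph{charge rigid} if, for each bounded Borel set $K$, the charge $Q(K)$ is almost surely a function of $X_{|K^c}$. For one species this is the number rigidity of Ghosh and Peres \cite{GP17}. Let $\mathrm{Poi}_K$ be the law of $\kappa$ independent unit Poisson processes in $K$.

\begin{theorem}\label{t.matter}
Consider an infinite volume state of Coulomb matter with $0<\beta<\infty$, and let $K$ be a ball.
\begin{enumerate}
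\item If $d=3$, the law of $X_{|K}$ given $X_{|K^c}$ is almost surely mutually absolutely continuous with $\mathrm{Poi}_K$. In particular, neither the charge nor any particle number is rigid. Moreover, as $R\to\infty$,
\begin{equation}\label{e.spread}
\sup_q\,\P\big(Q(B_R)=q\ \big|\ X_{|B_R^c}\big)\to0\quad\text{in probability}.
\end{equation}
\item If $d\le2$, then $\P$ is charge rigid. The law of $X_{|K}$ given $X_{|K^c}$ is almost surely mutually absolutely continuous with $\mathrm{Poi}_K$ conditioned on the prescribed charge.
\end{enumerate}
Charge rigidity for $d\le 2$ also holds when $\beta=\infty$.
\end{theorem}

Earlier results on this question concern classical particles. Aizenman and Martin \cite{AM80} treated one-dimensional Coulomb systems. In the plane, the one-component gas was shown to be rigid by Ghosh and Peres \cite{GP17} at $\beta=2$, and by Lebl\'e \cite{L24} at every temperature; see also \cite{LR26}. In $d\ge3$, Thoma \cite{T23} proved that the one-component gas is not rigid, and that paper is our starting point. Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM21} obtained rigidity and tolerance for $\mathrm{Sine}_\beta$, and Dereudre and Vasseur \cite{DV23} obtained non-rigidity for Riesz gases with $d-1<s<d$. The general criterion of Ghosh and Lebowitz \cite{GL17} gives rigidity in $d\le2$, but it assumes hyperuniformity and a rate of decay of correlations.

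We know of no earlier result of this type for quantum Coulomb matter, and the classical tools do not carry over. With charges of both signs the energy is not superharmonic in the particle positions. With fermions the law of the positions has no usable Gibbs density, and hence no DLR description. Decay of correlations is not known, and it is not expected at all temperatures; see \cite{BM99}.

We deduce Theorem~\ref{t.matter} from a statement that concerns the whole quantum state and identifies the reason for the dichotomy. Let now $d\ge1$, the statistics and the real charges $e_a$ (not all zero) be arbitrary. Let $\nu\ge0$ be an even function on $\R^d$ that is smooth away from $0$, agrees with a Schwartz function near infinity, and satisfies $\nu(k)\le C|k|^{-2}$. Put
\[
\lambda(x)=\int(1-\cos k\cdot x)\,\nu(k)\,dk .
\]
This is the long-range part of the work needed to pull two opposite unit charges a displacement $x$ apart. It is bounded if $\int\nu<\infty$. Otherwise it tends to infinity, by the Riemann--Lebesgue lemma. We assume that $\nabla\lambda$ is bounded, which is automatic for $d\ge2$. Given a background density $\varrho\in\R$, a configuration $X$ in $\Omega_L$ has charge distribution, potential and field energy
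\[
\rho_X=\sum_ie_{a_i}\delta_{x_i}-\varrho\1_{\Omega_L},\qquad \Phi_X=-\lambda*\rho_X,\qquad D(X)=\int|\hat\rho_X(k)|^2\nu(k)\,dk,
\]
where $\hat\rho(k)=\int e^{-ik\cdot x}\rho(dx)$. With $T=-\sum_i\Delta_i/2M_{a_i}$, we consider
\begin{equation}\label{e.general}
H=T+U,\qquad U(X)=\frac12\int\Phi_X\,d\rho_X+\sum_{i<j}V_{a_ia_j}(x_i-x_j)+\sum_iW_{a_i}(x_i).
\end{equation}
The $W_a$ are bounded uniformly in $L$. Each $V_{ab}=V_{ba}$ is the sum of two even functions supported in a ball $B_{r_0}$: one in $L^r$ for some $r>\max(1,d/2)$, and a nonnegative one $V^+_{ab}\in L^1$. We write $V^+$ for the total energy of the $V_{ab}^+$.

The state $\Gamma_L$ may be any mixture of canonical Gibbs states at a fixed $\beta\in(0,\infty]$. This includes the canonical and grand canonical ensembles. Our only quantitative hypothesis is extensivity:
\begin{equation}\label{e.H}
\Tr\Gamma_L(N+T+V^++D)\le CL^d .
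\end{equation}
Infinite volume states $\omega$ and their position processes $\P$ are defined as before.

A \emph{local operator} is a bounded operator on the Fock space of a ball. It has \emph{type} $m\in\Z^\kappa$ if it changes the particle numbers by $m$, and then its \emph{charge} is $e\cdot m$. It is \emph{neutral} if it commutes with the charge. Let $\tau_y$ denote translation by $y$, and set $\|B\|_\omega=\omega(B^*B)^{1/2}$. We say that $\omega$ \emph{tolerates} a local operator $A$ if
\[
\|B_j\|_\omega\to0\quad\Longrightarrow\quad\|B_jA\|_\omega\to0
\]
for every norm-bounded sequence of local operators $B_j$, whose supports may grow. In words, no measurement, however extended, can tell with certainty that $A$ has been applied. This is a quantum form of the insertion and deletion tolerance of Holroyd and Soo \cite{HS13}.

\begin{theorem}\label{t.general}
Let $\omega$ be an infinite volume state of a system \eqref{e.general} satisfying \eqref{e.H}.
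\begin{enumerate}
\item Suppose that $\beta<\infty$ and that every species is present $\P$-almost surely. Then $\omega$ tolerates every neutral local operator. If $\lambda$ is bounded, it tolerates every local operator.
\item Suppose that $\lambda$ is unbounded and $0<\beta\le\infty$. Then $\P$ is charge rigid. A local operator $A$ of nonzero charge is not tolerated unless $\|A\|_\omega=0$, and $\omega(A\,\tau_yA')\to0$ as $|y|\to\infty$ for every local $A'$.
\end{enumerate}
\end{theorem}

For bounded $\lambda$, part (1) and Kaplansky's density theorem show that the GNS vector of $\omega$ is separating for the von Neumann algebra generated by all local operators, charged ones included. This property is usually derived from the KMS condition \cite[Section 5.3]{BR97}; here no infinite volume dynamics is needed. In particular, at positive temperature in three dimensions, Gauss's law does not allow an added charge to be detected with certainty from far away. Part (2) excludes off-diagonal long-range order of every charged local operator, such as a Cooper pair field, even in the ground state. For the planar charged Bose gas, absence of a condensate was argued in \cite{MC94}.

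The criterion also covers the electron gas and its Riesz variants. Let $\g_s(x)=|x|^{-s}/s$ for $s\neq0$, and $\g_0(x)=-\log|x|$. \emph{Quantum jellium} is the canonical ensemble of $N=\varrho L^d$ bosons or fermions of charge $1$ in $\Omega_L$, with $N^{1/d}\in\Z$, which interact through $\g_s$ with each other and with the background $-\varrho\1_{\Omega_L}$.

\begin{theorem}\label{t.jellium}
Let $d\ge1$, $d-2\le s<d$, $\varrho>0$ and $0<\beta<\infty$. An infinite volume state of quantum jellium is number rigid if and only if $s\le0$. More precisely, conclusion (1) of Theorem~\ref{t.matter} holds for $s>0$, and conclusion (2) holds for $s\le0$.
\end{theorem}

The proof moves particles between two distant balls. That idea comes from \cite{DHLM21,DV23,T23}. In particular, we use the observation of \cite{T23} that a potential difference which penalizes transport in one direction rewards it in the other. Three further ingredients are needed. The moves are realized by operators that first empty both balls, so that the statistics play no role. A Boltzmann factor is replaced by an inequality showing that a bounded \emph{mean} energy cost implies tolerance. Finally, for rigidity we weaken the criterion of \cite{GP17}: the variance of the linear statistics need not tend to zero, since tightness and asymptotic translation invariance suffice.

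We treat only translation averaged limits. Whether three-dimensional ground states are rigid is left open.

\section{Proof of Theorem~\ref{t.general}}

\subsection{Definitions and first estimates.}
Let $\Fock(K)$ be the Fock space of all species over $K$. We use the factorization $\Fock(\R^d)=\Fock(K)\otimes\Fock(K^c)$, and an operator on $\Fock(K)$ acts on the first factor. Two operators of definite types on disjoint balls commute up to a sign, and they commute if one has type $0$. A unit vector $f\in\Fock(K)$ is \emph{elementary} if it has definite particle numbers $n(f)$ and a smooth wave function with compact support. We put $Q(f)=e\cdot n(f)$. The vacuum counts as elementary, and $\Fock(K)$ has an orthonormal basis of elementary vectors.

We write $\la\cdot\ra_L$ for the expectation over both $\Gamma_L$ and the random origin, $\P_L$ for the corresponding law of the positions, and $\|B\|_L=\la B^*B\ra_L^{1/2}$. Constants never depend on $L$, or on the vector $y$ introduced below.

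By \eqref{e.H}, the reduced state of $\la\cdot\ra_L$ in a ball gives bounded expectation to the second quantization of $1-\Delta_{\mathrm{Neumann}}$, which has compact resolvent. Hence the reduced states converge in trace norm along a subsequence, simultaneously for all balls. This defines $\omega$, and $L\to\infty$ always refers to this subsequence. It follows that $\P_L\to\P$ in total variation on bounded sets, that $\P$ has finite intensity, and that bounded strong convergence of operators on a fixed $\Fock(K)$ implies convergence in $\|\cdot\|_\omega$.

Let $b$ be a function of polynomial growth with $|b|^2\nu$ bounded. Plancherel's identity, applied in the position of the origin, and the bound on $D$ give
\begin{equation}\label{e.planch}
\Big\la\Big|\int b\,\hat\rho_X\,\nu\,dk\Big|^2\Big\ra_L\le C\sup_k|b(k)|^2\nu(k).
\end{equation}
We have $\nabla\Phi_X(z)=\int ik\,e^{ik\cdot z}\hat\rho_X\,\nu\,dk$. Applying \eqref{e.planch} to this function and its derivatives, and then Sobolev's inequality, we get for every ball $K$
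\begin{equation}\label{e.field}
\Big\la\sup_{K+y}|\nabla\Phi_X|^2\Big\ra_L\le C_K .
\end{equation}
The same Fourier formula for the measure $\delta_0-\delta_y$ yields
\begin{equation}\label{e.dipole}
\int|\nabla\lambda(x)-\nabla\lambda(x-y)|^2dx=C\int|k|^2\nu(k)^2|1-e^{ik\cdot y}|^2dk\le C\lambda(y).
\end{equation}

Let $h$ be the quadratic form of $H$. Take an orthonormal basis $(\Psi_j)$ of eigenvectors with definite particle numbers and energies $E_j$, so that $\Gamma_L=\sum p_j|\Psi_j\ra\la\Psi_j|$. For an operator $A$ of definite type which maps each $\Psi_j$ into the form domain, we define the \emph{energy cost}
\[
\En(A)=\sum_jp_j\big(h(A\Psi_j,A\Psi_j)-E_j\|A\Psi_j\|^2\big)=\sum_{i,j}p_j|A_{ij}|^2(E_i-E_j).
\]
When $A$ depends on the origin, $\En_L(A)$ denotes the average of $\En(A)$. The first inequality below is a form of the energy--entropy balance \cite[Section 5.3]{BR97}.

\begin{lemma}\label{l.cost}
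Suppose that $\|A\|\le1$ and that $A$ conserves all particle numbers. Then $\En_L(A)\ge-1/\beta$. If $\beta<\infty$, then for every $t>0$ and every operator $B$ with $\|B\|\le1$,
\begin{equation}\label{e.quasi}
\|BA\|_L\le e^{\beta t}\|B\|_L+e^{-\beta t}+\Big(\frac{\En_L(A)+1/\beta}{t}\Big)^{1/2}.
\end{equation}
In the neutral grand canonical ensemble it suffices that $A$ has charge zero.
\end{lemma}

\begin{proof}
For $\beta=\infty$ the first claim is the variational principle. Let $\beta<\infty$, fix the origin, and write $E_{ij}=E_i-E_j$. In both settings $p_i=p_je^{-\beta E_{ij}}$ whenever $A_{ij}\ne0$. Since $(E_{ij})_-\le\beta^{-1}e^{-\beta E_{ij}}$, we find
\[
\sum p_j|A_{ij}|^2(E_{ij})_-\le\frac1\beta\sum p_i|A_{ij}|^2\le\frac1\beta .
\]
Therefore $0\le\sum p_j|A_{ij}|^2(E_{ij})_+\le\En(A)+1/\beta$, which proves the first claim.

Put $\theta_{ij}=(1+e^{\beta(E_{ij}-2t)})^{-1}$ and split the matrix of $A\Gamma_L^{1/2}$ as
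\[
A_{ij}\sqrt{p_j}=\sqrt{p_i}\,\frac{e^{\beta t}A_{ij}}{2\cosh(\beta(E_{ij}-2t)/2)}+(1-\theta_{ij})A_{ij}\sqrt{p_j}.
\]
The function $1/\cosh$ is the Fourier transform of a probability density. So the first matrix is $\Gamma_L^{1/2}\tilde A$, where $2e^{-\beta t}\tilde A$ is an average of unimodular multiples of the operators $e^{iuH}Ae^{-iuH}$, $u\in\R$. In particular $\|\tilde A\|\le e^{\beta t}$.

In the second matrix, $1-\theta_{ij}\le e^{-\beta t}$ if $E_{ij}\le t$. By Markov's inequality its squared Hilbert--Schmidt norm is at most $e^{-2\beta t}+(\En(A)+1/\beta)/t$. Multiply by $B$ on the left, take Hilbert--Schmidt norms, and average over the origin with Minkowski's inequality.
\end{proof}

\subsection{Outline of the argument.}
\begin{itemize}
\item We define operators that replace the contents of two balls, around $0$ and $y$, by prescribed states. If a charge $q$ is carried from $y$ to $0$, the energy cost is $q(\Phi_X(0)-\Phi_X(y))$ up to an error of order $1+\lambda(y)$. If $q=0$ the cost is of order $1$ (Lemma~\ref{l.move}).
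\item We may apply such a move only when it gains energy. No move gains more than $1/\beta$ on average, so $\Phi_X(0)-\Phi_X(y)$ is tight on the scale $1+\lambda(y)$ (Proposition~\ref{p.tight}).
\item If $\lambda$ is bounded, any change near $0$ can then be compensated near $y$ at bounded cost. We apply \eqref{e.quasi} and send $y$ to infinity.
\item If $\lambda$ is unbounded, an extra unit charge near $0$ shifts $(\Phi_X(0)-\Phi_X(y))/\lambda(y)$ by about $1$. This ratio is tight and nearly translation invariant, which allows the shift to be read from outside.
\end{itemize}

\subsection{Moving charge between two balls.}
Let $K$ be an open ball centered at $0$. A \emph{cutoff} for $K$ is a function $\chi\in C_c^\infty(\R^d;[0,1])$ that equals $1$ on $K$ and is positive on the closed $r_0$-neighborhood of $K$. The integral $\int_{K^c}\chi$ can be made arbitrarily small. We take $|y|$ so large that $\chi$ and $\chi(\cdot-y)$ have disjoint supports, and we put $K_y=K\cup(K+y)$. For a configuration $Y$ outside $K_y$, let
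\[
\Theta(Y)=\prod_{x\in Y}(1-\chi(x))(1-\chi(x-y)),\qquad u(Y)=\Phi_Y(0)-\Phi_Y(y).
\]
If $Y=X_{|K_y^c}$, then
\begin{equation}\label{e.uX}
|\Phi_X(0)-\Phi_X(y)-u(Y)|\le C(1+\lambda(y))N(K_y).
\end{equation}

Let $f,g,f',g'\in\Fock(K)$ be elementary vectors with
\[
q:=Q(g)-Q(f)=Q(f')-Q(g'),
\]
and let $F:\R\to[0,1]$ be Lipschitz. We translate $f',g'$ to $K+y$. On $\Fock(K)\otimes\Fock(K+y)\otimes\Fock(K_y^c)$ we define the \emph{move}
\begin{equation}\label{e.move}
A=|g\otimes g'\ra\la f\otimes f'|\otimes F(u)\Theta .
\end{equation}
We set $A=0$ for those origins for which $K_y$ is not contained in the cube. For fixed $y$, their proportion tends to zero.

\begin{lemma}\label{l.move}
There is a constant $C$, independent of $F$, $y$ and $L$, such that
\[
\big|\En_L(A)-q\la uA^*A\ra_L\big|\le C+C\big(|q|+\|F'\|_\infty^2\big)\lambda(y).
\]
\end{lemma}

\begin{proof}
Fix the origin and an eigenvector $\Psi$ of energy $E$. Write $\phi=f\otimes f'$, $\gamma=g\otimes g'$ and $S=F(u)\Theta$. Let $\Psi(Z,Y)$ be the component of $\Psi$ in which the configuration $Z$ in the two balls has the particle numbers of $\phi$. Integrals in $Y$ include the sum over particle numbers. Put
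\[
w(Y)=\la\phi,\Psi(\cdot,Y)\ra,\qquad\psi(Y)=\|\Psi(\cdot,Y)\|\ge|w(Y)| .
\]
Then $A\Psi=\gamma\otimes Sw$ and $A^*A\Psi=\phi\otimes S^2w$. Both vectors lie in the form domain, because $\phi$ and $\gamma$ are smooth with compact support, and $S$ is Lipschitz and vanishes when a point of $Y$ reaches $\partial K_y$. In particular $E\|A\Psi\|^2=\re h(A^*A\Psi,\Psi)$.

In $h(A\Psi,A\Psi)-\re h(A^*A\Psi,\Psi)$ the terms containing $U(Y)$ cancel. For the kinetic energy of $Y$ we use
\[
|\nabla(Sw)|^2-\re\nabla(S^2\bar w)\cdot\nabla w=|\nabla S|^2|w|^2 .
\]
With $H_Y=T_Z+U(Z\cup Y)-U(Y)$ acting on functions of $Z$, the difference is therefore
\begin{equation}\label{e.diff}
\int\sum_{x_i\in Y}\frac{|\nabla_iS|^2}{2M_{a_i}}|w|^2\,dY+\int S^2\Big(|w|^2\la\gamma,H_Y\gamma\ra-\re\bar w\,\la H_Y\phi,\Psi(\cdot,Y)\ra\Big)dY .
\end{equation}
The sum in the first integral is at most
\[
C\sum_{x\in Y}\Big(|\nabla\chi(x)|^2+|\nabla\chi(x-y)|^2+\|F'\|_\infty^2|\nabla\lambda(x)-\nabla\lambda(x-y)|^2\Big).
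\]
By \eqref{e.H} and \eqref{e.dipole}, the average of the first integral over $\Psi$ and the origin is at most $C+C\|F'\|_\infty^2\lambda(y)$.

We turn to the second integral. Let $Q_0,Q_y$ be the charges of $Z$ in the two balls. The number of points of $Z$ is fixed and $\nabla\lambda$ is bounded, so
\begin{equation}\label{e.expand}
U(Z\cup Y)-U(Y)=Q_0\Phi_Y(0)+Q_y\Phi_Y(y)-Q_0Q_y\lambda(y)+V(Z;Y)+O\big(1+G(Y)\big).
\end{equation}
Here $G(Y)=\sup_{K_y}|\nabla\Phi_Y|$, and $V(Z;Y)$ is the short-range energy of the pairs with at least one point in $Z$. The first three terms depend on $Z$ only through its charges. Their contribution to the integrand in \eqref{e.diff} is exactly
\[
S^2|w|^2\,q\,\Big(u(Y)-\big(Q(f')-Q(f)-q\big)\lambda(y)\Big),
\]
which gives $q\la uA^*A\ra_L+O(|q|\lambda(y))$ after averaging.

The operator $T_Z$ and the last term in \eqref{e.expand} contribute at most $C(1+G)\psi^2$. Since $G(Y)\le\sup_{K_y}|\nabla\Phi_{Z\cup Y}|+C$, this has bounded average by \eqref{e.field}.

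It remains to treat $V(Z;Y)$. Let $|V|$ be the same sum over pairs with $|V_{ab}|$ in place of $V_{ab}$. Let $J(Y)$ be one plus the number of points of $Y$ within distance $r_0$ of $K_y$. As $\phi,\gamma$ are bounded and $V_{ab}\in L^1$, we have $\la\phi,|V|\phi\ra+\la\gamma,|V|\gamma\ra\le CJ$. The H\"older and Sobolev inequalities on a ball, applied in one point of $Z$ at a time, give
\[
\int|V||\Psi|^2dZ\le CJ\int\big(|\Psi|^2+|\nabla_Z\Psi|^2\big)dZ+\int V^+(Z;Y)|\Psi|^2dZ .
\]
Also $S^2J\le C$, because $\chi$ is bounded below on the $r_0$-neighborhood of $K$. By Cauchy--Schwarz, the contribution of $V(Z;Y)$ to \eqref{e.diff} is thus at most
\[
C\iint\big(|\Psi|^2+|\nabla_Z\Psi|^2+V^+(Z;Y)|\Psi|^2\big)\,dZ\,dY
\]
in absolute value. Its average is at most $C+CL^{-d}\Tr\Gamma_L(T+V^+)\le C$.
\end{proof}

The next proposition is our bound on the potential. For the classical one-component gas, stronger bounds are proved in \cite{CH25}.

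\begin{proposition}\label{p.tight}
Let $K$ be a ball centered at $0$, let $e_a\ne0$, and let $\ep>0$. There is $t<\infty$ such that for all large $|y|$,
\[
\limsup_{L\to\infty}\P_L\Big(|\Phi_X(0)-\Phi_X(y)|>t(1+\lambda(y)),\ n_a(K)\ge1,\ n_a(K+y)\ge1\Big)\le\ep .
\]
\end{proposition}

\begin{proof}
Let $I$ be the projection onto $\{n_a(K)\ge1\}$. Choose finitely many orthonormal elementary vectors $f_j$ in its range, and a cutoff $\chi$, such that the local operator
\[
\Pi=\sum_j|f_j\ra\la f_j|\otimes\prod_{x\in X\setminus K}(1-\chi(x))^2
\]
satisfies $\omega(I-\Pi)\le\ep/4$. Note that $0\le\Pi\le I$.

Take $f,f'$ among the $f_j$. Choose elementary $g,g'$ whose particle numbers are obtained by transferring one particle of species $a$ from one ball to the other. Both directions are possible, so $q=\pm|e_a|$ can be given either sign. Let $F(u)=\min(1,(\mp u)_+)$. Then
\[
-quF(u)^2\ge|e_a|\big((\mp u)_+-1\big).
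\]
The move \eqref{e.move} conserves all particle numbers, so its cost is at least $-1/\beta$. Lemma~\ref{l.move} gives $-q\la uA^*A\ra_L\le C(1+\lambda(y))$. Summing over both signs and over $f,f'$, we obtain
\[
\big\la|u|\,\Pi\,\tau_y\Pi\big\ra_L\le C(1+\lambda(y)),
\]
where the origins with $A=0$ are omitted from the average.

The operators $u,I,\Pi,\tau_yI,\tau_y\Pi$ commute with one another, and
\[
0\le I\,\tau_yI-\Pi\,\tau_y\Pi\le(I-\Pi)+\tau_y(I-\Pi).
\]
By Markov's inequality, the probability that both balls contain species $a$ and $|u|>\frac t2(1+\lambda(y))$ is at most $\ep/2+C/t+o(1)$. We conclude with \eqref{e.uX} and $\la N(K_y)\ra_L\le C$.
\end{proof}

\subsection{Tolerance.}
\begin{proof}[Proof of Theorem~\ref{t.general}(1)]
The tolerated operators form a linear space that is closed under $\|\cdot\|_\omega$. Every local operator is a limit in this seminorm of linear combinations of operators $|g\ra\la f|$ with $f,g$ elementary. If the operator is neutral, we may take $Q(g)=Q(f)$. So it suffices to treat an operator $A$ with $\|A\|\le1$ and definite type $m$, where either $e\cdot m=0$ or $\lambda$ is bounded. Fix $\ep>0$.

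\emph{Step 1: a compensating operator.} By stationarity, every species has infinitely many particles almost surely. Choose a centered ball $K$ containing the support of $A$, so large that the event $\{n_a(K)>|m_a|\text{ for all }a\}$ has probability at least $1-\ep^2$. Every sector of $\Fock(K)$ other than the vacuum has countably infinite dimension. Hence there is a partial isometry $A'$ on $\Fock(K)$ of type $-m$ for which $A'^*A'$ is the indicator of this event. The product $A\,\tau_yA'$ conserves all particle numbers.

\emph{Step 2: approximation by moves.} Approximate first $A$, and then $A'$, by finite linear combinations $A_1,A_1'$ of operators $|g\ra\la f|$ of the same types. Operators of definite types on disjoint balls commute up to a sign, so we can arrange that for all large $|y|$,
\[
\|A\,\tau_yA'-A_1\tau_yA_1'\|_\omega\le\|A-A_1\|_\omega+\|A_1\|\,\|A'-A_1'\|_\omega\le\ep .
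\]
The operator $A_1\tau_yA_1'$ is a linear combination of finitely many operators $|g\otimes g'\ra\la f\otimes f'|\otimes1$, with coefficients independent of $y$ and with $q=e\cdot m$. Each of these differs from the move \eqref{e.move}, in $\|\cdot\|_L^2$, by at most
\[
\la1-\Theta\ra_L+\la1-F(u)\ra_L+o(1).
\]
The first term is at most $C\int_{K^c}\chi$, which is as small as we wish.

If $q=0$ we take $F=1$. If $\lambda$ is bounded, Proposition~\ref{p.tight} applied to large balls, together with \eqref{e.uX}, shows that $u$ is tight as $L\to\infty$ and then $|y|\to\infty$. In that case we take $F$ with compact support and equal to $1$ on a long interval, so that the second term is as small as we wish.

In both cases Lemma~\ref{l.move} bounds the cost of each move uniformly in $y$ and $L$. Apply \eqref{e.quasi} with a large $t$ to each move, and let $L\to\infty$. We obtain a constant $C_\ep$ such that for all large $|y|$ and all local $B$ with $\|B\|\le1$,
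\begin{equation}\label{e.twoball}
\|BA\,\tau_yA'\|_\omega\le C_\ep\|B\|_\omega+3\ep .
\end{equation}

\emph{Step 3: removing the second ball.} Given $B$, choose $y$ so that $K+y$ is disjoint from a ball supporting $A^*B^*BA$. Let $M$ be the part of $A^*B^*BA$ of type $0$, so that $0\le M\le1$. The state $\omega$ is invariant under the unitary groups generated by the particle numbers, and $A'$ has a definite type. Therefore
\[
\|BA\,\tau_yA'\|_\omega^2=\omega\big(\tau_yA'^*\,M\,\tau_yA'\big)=\omega\big(M\,\tau_y(A'^*A')\big)\ge\omega(M)-\ep^2=\|BA\|_\omega^2-\ep^2 .
\]
With \eqref{e.twoball} this gives $\|BA\|_\omega\le C_\ep\|B\|_\omega+4\ep$. Since $C_\ep$ does not depend on $B$, the operator $A$ is tolerated.
\end{proof}

In the neutral grand canonical ensemble, an operator $A$ of charge zero needs no compensation, by the last sentence of Lemma~\ref{l.cost}. The proof then works with $A'=1$ and $F=1$, and it does not use the presence of any species. We record this for later:
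\begin{equation}\label{e.gc}
\text{in that ensemble, \eqref{e.H} and $\beta<\infty$ imply that neutral local operators are tolerated.}
\end{equation}

\subsection{Rigidity.}
We write $e_x$ for the charge of a point $x\in X$.

\begin{lemma}\label{l.criterion}
Let $\P$ be stationary with finite intensity, and let $\varphi_j\in L^1(\R^d)$ tend to $1$ locally uniformly. Suppose that the variables $\xi_j(X)=\sum_{x\in X}e_x\varphi_j(x)$ are tight, and that $\xi_j(X+v)-\xi_j(X)\to0$ in probability for each $v\in\R^d$. Then $\P$ is charge rigid.
\end{lemma}

\begin{proof}
Let $K$ be a bounded Borel set and let $\mathcal G$ be the completion of $\sigma(X_{|K^c})$. Every translation invariant function in $L^2(\P)$ is $\mathcal G$-measurable: approximate it by a local function, and translate that function away from $K$.

Pass to a subsequence along which $e^{i\theta\xi_j}$ has a weak limit $\psi_\theta$ in $L^2(\P)$ for each rational $\theta$. The second hypothesis makes $\psi_\theta$ translation invariant, and hence $\mathcal G$-measurable. The variable $\eta_j=\sum_{x\in X\setminus K}e_x\varphi_j(x)$ is $\mathcal G$-measurable, and $\xi_j-\eta_j\to Q(K)$ almost surely. Thus
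\[
e^{i\theta\eta_j}\to\psi_\theta\,e^{-i\theta Q(K)}\quad\text{weakly},
\]
and the limit is $\mathcal G$-measurable. It follows that
\[
\frac{\sin(\theta Q(K))}{\theta}\,\1_{\{\psi_\theta\ne0\}}
\]
is $\mathcal G$-measurable. Tightness gives $\E\psi_\theta\to1$ as $\theta\to0$. Since $|\psi_\theta|\le1$, we get $\P(\psi_\theta=0)\to0$. So the displayed variables converge in probability to $Q(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}(2)]
Fix an even $\zeta\in C_c^\infty(B_2;[0,1])$ that equals $1$ on $B_1$. For large $|y|$ define
\[
\varphi_y(x)=\frac1{\lambda(y)}\int\cos(k\cdot x)\,(1-\cos k\cdot y)\,\big(1-\zeta(|y|^2k)\big)\,\nu(k)\,dk,\qquad\xi_y=\sum_{x\in X}e_x\varphi_y(x).
\]
The function $\varphi_y$ is Schwartz and has integral zero. So for fixed $y$, the contribution of the background to $\int\varphi_y\,d\rho_X$ vanishes in probability as $L\to\infty$. The intensities of the $\P_L$ are bounded, so $\int\varphi_y\,d\rho_X$ under $\P_L$ converges in law to $\xi_y$ under $\P$. This holds jointly with finitely many translates and local events. We check the hypotheses of Lemma~\ref{l.criterion} as $|y|\to\infty$.

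First, $\varphi_y\to1$ locally uniformly, because
\[
\lambda(y)\,|\varphi_y(x)-1|\le2\lambda(x)+\int_{|k|\le2|y|^{-2}}|k|^2|y|^2\nu(k)\,dk\le2\lambda(x)+C .
\]
Second, \eqref{e.planch} with $|b(k)|\le2|k||v|/\lambda(y)$, followed by Fatou's lemma, gives
\[
\E\,|\xi_y(X+v)-\xi_y(X)|^2\le C|v|^2/\lambda(y)^2\to0 .
\]
Third, in finite volume
\[
\frac{2\Phi_X(0)-\Phi_X(y)-\Phi_X(-y)}{2\lambda(y)}-\int\varphi_y\,d\rho_X=\frac1{\lambda(y)}\int(1-\cos k\cdot y)\,\zeta(|y|^2k)\,\hat\rho_X\,\nu\,dk .
\]
For $|k|\le2|y|^{-2}$ we have $|k|^4|y|^4\nu(k)\le C$. So by \eqref{e.planch} the right side has mean square at most $C/\lambda(y)^2$.

Given $\ep>0$, stationarity provides a ball $K$ with the following property for every $y$. With $\P$-probability at least $1-\ep$, every species that is present at all is present in each of $K$, $K+y$ and $K-y$. If no charged species is present, then $\xi_y=0$. Applying Proposition~\ref{p.tight} to $\pm y$ and to each charged species, we find $t$ with $\P(|\xi_y|>t)\le2\ep$ for all large $|y|$. This is the required tightness, so $\P$ is charge rigid.

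Now let $A$ be an operator on $\Fock(K)$ of nonzero charge, with $\|A\|\le1$. The variable $Q(K)$ takes countably many values and is a function of $X_{|K^c}$. Hence for each $\ep>0$ there are a ball $K'\supset K$ and a function $\psi$ such that the event $\{Q(K)=\psi(X_{|K'\setminus K})\}$ has probability at least $1-\ep^2$. Let $I$ be its indicator. Since $A$ changes $Q(K)$ and leaves the outside unchanged, $IAI=0$. Thus
\[
\|1-I\|_\omega\le\ep\quad\text{while}\quad\|(1-I)A\|_\omega\ge\|A\|_\omega-\ep,
\]
so $A$ is not tolerated unless $\|A\|_\omega=0$. For large $|y|$ the operator $\tau_yA'$ commutes with $I$. Then $I(A\,\tau_yA')I=0$, and so $|\omega(A\,\tau_yA')|\le2\ep\|A'\|$.
\end{proof}

\section{Proof of Theorems~\ref{t.matter} and~\ref{t.jellium}}

\subsection{From operators to conditional laws.}
Fix a ball $K$. For $n\in\Z_+^\kappa$, let $\ell_n$ be Lebesgue measure on the configurations in $K$ with particle numbers $n$, and let $P_n=\P(X_{|K^c}\in\cdot\,,\ n(K)=n)$.

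\begin{lemma}\label{l.ac}
The restriction of $\P$ to $\{n(K)=n\}$ is absolutely continuous with respect to $\ell_n\otimes P_n$. If $\omega$ tolerates all local operators of type $n'-n$, then $\ell_{n'}\otimes P_n\ll\P$.
\end{lemma}

\begin{proof}
For a local operator $A$, the formula $\P^A(E)=\|\1_EA\|_\omega^2$ on local events defines a finite measure on configurations, by Kolmogorov's extension theorem. Approximating Borel events by local ones, we see two things. First,
\[
|\P^A(E)^{1/2}-\P^{A'}(E)^{1/2}|\le\|A-A'\|_\omega\quad\text{for all Borel }E.
\]
Second, $\P^A\ll\P$ whenever $A$ is tolerated.

Let $(f_j)$ and $(g_i)$ be orthonormal bases of the sectors $n$ and $n'$ of $\Fock(K)$. Then
\[
\P^{|g_i\ra\la f_j|}=|g_i|^2\ell_{n'}\otimes m_j,\qquad\text{where }m_j(E)=\omega\big(|f_j\ra\la f_j|\otimes\1_E\big)\text{ for local }E,
\]
and $\sum_jm_j=P_n$. By completeness $\sum_i2^{-i}|g_i|^2>0$ almost everywhere, which gives the second claim. For the first, take $g_j=f_j$. Each $\P^{|f_j\ra\la f_j|}$ vanishes on the null sets of $\ell_n\otimes P_n$, and $\sum_j|f_j\ra\la f_j|$ converges to $\1_{\{n(K)=n\}}$ in $\|\cdot\|_\omega$. The triangle inequality for the seminorm $A\mapsto\P^A(E)^{1/2}$ finishes the proof.
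\end{proof}

\begin{proposition}\label{p.laws}
Assume \eqref{e.H}, that $\beta<\infty$, and that every species is present almost surely. Then conclusion (1) of Theorem~\ref{t.matter} holds if $\lambda$ is bounded, and conclusion (2) holds if it is unbounded.
\end{proposition}

\begin{proof}
We combine Theorem~\ref{t.general} with Lemma~\ref{l.ac}. Taking $n'=n$ shows that $\P$ is equivalent to $\ell_n\otimes P_n$ on $\{n(K)=n\}$. Projecting onto $X_{|K^c}$ shows that $P_n$ and $P_{n'}$ are equivalent whenever $e\cdot n=e\cdot n'$, and for all $n,n'$ if $\lambda$ is bounded. The conditional probability of $\{n(K)=n\}$ is the density of $P_n$ with respect to $\sum_{n'}P_{n'}$. For bounded $\lambda$ it is therefore almost surely positive for every $n$. For unbounded $\lambda$, by charge rigidity, it is positive exactly for those $n$ with the prescribed charge.

It remains to prove \eqref{e.spread} for bounded $\lambda$. Fix $a$ with $e_a\ne0$, and let $\varrho_a(X)>0$ be the asymptotic density of this species. For each ball $K$, the law $\P$ is equivalent to the product of $\mathrm{Poi}_K$ and the law of $X_{|K^c}$. By Mecke's formula, the reduced Campbell measure of species $a$ is then absolutely continuous with respect to $dx\otimes\P$. By stationarity its density has the form $\pi(X-x)$. So for $K=B_R$ and bounded measurable $G$,
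\[
\E\big[w_1\,G(Q(K)-e_a,X_{|K^c})\big]=\E\big[w_2\,G(Q(K),X_{|K^c})\big],
\]
where
\[
w_1=\frac{n_a(K)}{\varrho_a|K|},\qquad w_2=\frac{1}{\varrho_a|K|}\int_K\pi(X-x)\,dx .
\]
Translation invariant functions are functions of $X_{|K^c}$. Using them as $G$ shows that $w_2$, like $w_1$, has conditional mean $1$ given the invariant $\sigma$-algebra. By the ergodic theorem both weights tend to $1$ in $L^1$ as $R\to\infty$.

Write $p_R(q)$ for the conditional probability in \eqref{e.spread}. Taking the supremum over $|G|\le1$, we get $\E\sum_q|p_R(q+e_a)-p_R(q)|\to0$. This sum dominates $\sup_qp_R(q)$, by telescoping.
\end{proof}

\subsection{Splitting the kernel.}
We use a smooth version of the decomposition of Fefferman and de la Llave \cite{FL86}. Let $\sigma\in C_c^\infty(B_1;[0,1])$ be nonzero, radial and nonincreasing, and put $\eta=\sigma*\sigma$. For $d-2\le s<d$ there is $c>0$ such that
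\begin{equation}\label{e.split}
\g_s=\mathrm{const}+V-\lambda,
\end{equation}
where
\[
V(x)=c\int_0^1\eta(x/t)\,\frac{dt}{t^{s+1}},\qquad\lambda(x)=c\int_1^\infty\big(\eta(0)-\eta(x/t)\big)\frac{dt}{t^{s+1}} .
\]
Indeed, by scaling, the radial derivatives of $\g_s$ and of $V-\lambda$ are both negative multiples of $|x|^{-s-1}$.

The function $V$ is nonnegative and supported in $B_2$. It is $O(|x|^{-s})$ if $s>0$, has a logarithmic singularity if $s=0$, and is bounded if $s<0$. The function $\lambda$ corresponds to
\[
\nu(k)=c\,(2\pi)^{-d}\int_1^\infty t^{d-s-1}|\hat\sigma(tk)|^2\,dt .
\]
This $\nu$ is smooth away from $0$, Schwartz at infinity, and comparable to $|k|^{s-d}$ near $0$. Since $|\nabla\eta(x)|\le C|x|\1_{B_2}(x)$ and $s\ge-1$, the gradient of $\lambda$ is bounded. So our assumptions on $\nu$ hold, and $\lambda$ is bounded exactly when $s>0$.

\subsection{Coulomb matter.}
\begin{proof}[Proof of Theorem~\ref{t.matter}]
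Take $s=d-2$ in \eqref{e.split}. On neutral configurations the constant only shifts the $\mu_a$. Since $s(1+d/2)<d$ for $d\le3$, we have $V\in L^{1+d/2}$. Thus \eqref{e.matter} has the form \eqref{e.general}, with $\varrho=0$, $V_{ab}=e_ae_bV$ and $V^+=0$. Neutrality also gives $\int\Phi_X\,d\rho_X=D(X)$. By Proposition~\ref{p.laws} and Theorem~\ref{t.general}(2), we need only verify \eqref{e.H} and, for $\beta<\infty$, that every species is present.

\emph{Step 1: stability, retaining the field energy.} We follow the route of \cite{FL86,LT75}. The short-range energy equals
\[
c\int_0^1\frac{dt}{t^{s+1+d}}\int_{\R^d}\sum_{i<j}q_iq_j\,dz,\qquad q_i=e_{a_i}\,\sigma\Big(\frac{x_i-z}{t}\Big).
\]
Let $\bar e=\max_a|e_a|$, and let $Z_\pm$ be the sums of the positive and negative parts of the $q_i$. Then
\[
2\sum_{i<j}q_iq_j\ge(Z_+-Z_-)^2-\min(Z_+^2,\bar eZ_+)-\bar eZ_-\ge-9\bar eZ_- .
\]
For the last inequality, use the first entry of the minimum if $Z_+\le4\bar e$. Otherwise use the second, and note that either $Z_+\le2Z_-$ or $(Z_+-Z_-)^2\ge Z_+^2/4\ge\bar eZ_+$. In addition, $\sum_{i<j}q_iq_j\ge0$ if $B_t(z)$ contains no positive particle.

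Let $\delta(x)$ be the distance from $x$ to the nearest positive particle, and let $N_\pm$ be the numbers of positive and negative particles. The short-range energy is then at least
\[
-\sum_{i:\,e_{a_i}<0}w(x_i),\qquad w(x)=C\int_0^1\1_{\{\delta(x)<2t\}}\frac{dt}{t^{s+1}},
\]
and $\int w^{1+d/2}\le CN_+$, again because $s(1+d/2)<d$.

The Lieb--Thirring inequality \cite{LT75} states that $\sum_i(-\Delta_i-v(x_i))\ge-C\int v^{1+d/2}$ on antisymmetric functions, for $v\ge0$. Apply it to each negative species with the positive particles held fixed, using half of the kinetic energy and the potential $w+b\1_{\Omega_L}$, where $b>0$. We get
\[
H\ge\tfrac12T+\tfrac12D+bN_--CN-C_bL^d,
\]
with $C$ independent of $b$. Neutrality gives $N\le(1+\bar e)N_-$, so for large $b$
\begin{equation}\label{e.stable}
H\ge\tfrac12(T+D+N)-CL^d .
\end{equation}

\emph{Step 2: extensivity.} The vacuum has energy zero. For $\beta=\infty$, \eqref{e.H} therefore follows from \eqref{e.stable}. For $\beta<\infty$, let $\mathsf S$ be the entropy of $\Gamma_L$. The Gibbs variational principle, used for $H$ and then for $(T+N)/4$, gives
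\begin{equation}\label{e.entropy}
\Tr\Gamma_LH\le\frac{\mathsf S}\beta\le\frac14\Tr\Gamma_L(T+N)+\frac1\beta\log\Tr e^{-\beta(T+N)/4}.
\end{equation}
The last term is that of ideal gases at negative chemical potential, so it is at most $CL^d$. Together with \eqref{e.stable} this proves \eqref{e.H}.

\emph{Step 3: every species is present.} The charges are integers of both signs, so there is $m\in\Z^\kappa$ with positive entries and $e\cdot m=0$. By \eqref{e.gc} and Lemma~\ref{l.ac}, $\ell_{n+m}\otimes P_n\ll\P$ for every $n$. If some species were absent with positive probability, then with positive probability it would have a finite, nonzero number of particles. This is impossible for a stationary process.
\end{proof}

\subsection{Jellium.}
\begin{proof}[Proof of Theorem~\ref{t.jellium}]
By \eqref{e.split}, the Hamiltonian has the form \eqref{e.general} up to an additive constant, with $V_{11}=V^+_{11}=V$ and the bounded potential $W_1=-\varrho\,V*\1_{\Omega_L}$. By neutrality,
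\[
H=T+V^++\tfrac12D+O(N).
\]
Divide $\Omega_L$ into $N$ congruent cells. As a trial state, place one particle in a fixed smooth wave packet inside each cell, and symmetrize or antisymmetrize. Its values of $T$ and $V^+$ are $O(N)$. Every cell is neutral in every configuration of this state. So for smooth $\varphi$,
\[
\Big|\int\varphi\,d\rho_X\Big|\le C\sum_{\text{cells}}\sup_{\text{cell}}|\nabla\varphi|\le C\sqrt N\,\|\nabla\varphi\|_{H^d}.
\]
Since $\nu(k)\le C|k|^{-2}(1+|k|)^{-2d}$, duality gives $D(X)\le CN$. The free energy is thus at most $CN$, and the entropy bound in \eqref{e.entropy} yields \eqref{e.H}.

Finally, let $\varphi$ be a Schwartz function with $\int\varphi=1$ and with $\hat\varphi$ supported in $B_1$. By \eqref{e.planch} and Fatou's lemma,
\[
\E\,\Big|R^{-d}\sum_{x\in X}\varphi(x/R)-\varrho\Big|^2\le C\sup_{|k|\le1/R}\frac1{\nu(k)}\to0\qquad(R\to\infty).
\]
So $X$ is almost surely nonempty, and Proposition~\ref{p.laws} applies.
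\end{proof}

\end{document}
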